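\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hgt}{\operatorname{ht}}

\title{On the number of variables needed to trivialise an affine fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dolgachev--Weisfeiler Conjecture predicted that affine fibrations are locally trivial. It is now known to fail in every characteristic. By a theorem of Asanuma, it does hold over a regular ring once sufficiently many variables are adjoined.

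We prove that the number of variables can be bounded in terms of the dimension of the base alone. If $A$ is an $\A^n$-fibration over a regular ring of dimension $d$, then $A^{[m]}$ is a symmetric algebra for $m=d(d+11)/2$, whatever $n$ may be. In particular, six variables trivialise every affine fibration over a PID. The bound remains valid over any Noetherian ring of dimension $d$ when the module of differentials of $A$ is stably free. We deduce a bound for residual coordinates that does not depend on the number of indeterminates.
\end{abstract}

\section{Introduction}

Rings are commutative and have an identity. For a ring $R$, the notation $A=R^{[n]}$ means that $A$ is a polynomial $R$-algebra in $n$ variables, and $k(\p)$ is the residue field of a prime ideal $\p$. A flat $R$-algebra $A$ of finite type is an \emph{$\A^n$-fibration} if $A\otimes_Rk(\p)=k(\p)^{[n]}$ for all $\p$. We always take $n\geqslant1$, and we put
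$$
m(d):=\frac{d(d+11)}{2}.
$$

One of the basic problems on affine spaces goes back to Dolgachev and Weisfeiler (\cite{VD}).

\medskip\noindent
{\bf Question 1.} Is every $\A^n$-fibration over a regular local ring a polynomial algebra?

\medskip
Sathaye gave a positive answer for $n=2$ over a DVR containing $\mathbb Q$ (\cite{Sa}). Asanuma gave a negative one in positive residue characteristic (\cite{As87}), and Gupta used his examples to solve the Zariski Cancellation Problem in positive characteristic (\cite{Gu}). In characteristic zero, non-trivial $\A^3$-fibrations over the affine line were found recently by OpenAI (\cite{OA1}, \cite{OA2}). Asok, Dubouloz, Wendt and Wittich have extended these to large families (\cite{ADWW}).

What survives of the conjecture is its stable form, due to Asanuma (\cite[Corollary 3.5]{As87}).

\medskip\noindent
{\bf Theorem I.} Let $A$ be an $\A^n$-fibration over a regular ring $R$. Then there are an integer $m\geqslant0$ and a finitely generated projective $R$-module $Q$ such that $A^{[m]}\cong\Sym_R(Q)$.

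\medskip
The least such $m$ measures how badly the conjecture fails for $A$. This leads to the quantitative form of Question 1.

\medskip\noindent
{\bf Question 2.} How many variables does Theorem I require? Over a fixed base, for instance a DVR, does one number suffice for all affine fibrations?

\medskip
The problem has mainly been studied for \emph{residual coordinates}. These are the polynomials $F\in R^{[n]}$ which become coordinates over every $k(\p)$. Such an $F$ is called an \emph{$m$-stable coordinate} if it is a coordinate of $R^{[n+m]}$. Following work of Berson, Bikker and van den Essen (\cite{BBE}), El Kahoui and Ouali showed that $m=(2^d-1)n$ suffices over a Noetherian $\mathbb Q$-algebra of dimension $d$ (\cite{EO}). Dutta and Lahiri lowered this to $2^{d-1}(n+1)-n$ for affine algebras over an algebraically closed field of characteristic zero (\cite{DL}). For $d\geqslant2$ both bounds grow with $n$.

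In this paper we show that a single number does suffice over any regular base of finite dimension. Our main result (Theorem \ref{main}) makes no assumption on the characteristic or on the singularities of the base.

\medskip\noindent
{\bf Theorem A.} Let $R$ be a Noetherian ring of dimension at most $d$ and let $A$ be an $\A^n$-fibration over $R$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Omega_{A/R}$ is a stably free $A$-module.
\item[(ii)] $A^{[m]}=R^{[n+m]}$ for some $m\geqslant0$.
\item[(iii)] $A^{[m(d)]}=R^{[n+m(d)]}$.
\end{enumerate}

The equivalence of (i) and (ii) comes from Asanuma's structure theorem in \cite{As87}; the new assertion is (iii). For regular rings we obtain the following (Theorem \ref{regular}).

\medskip\noindent
{\bf Theorem B.} In Theorem I one can take $m=m(d)$ whenever $\dim R\leqslant d$. In particular, $A^{[6]}=R^{[n+6]}$ for every $\A^n$-fibration $A$ over a PID $R$.

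\medskip
It follows that a residual coordinate over any Noetherian ring of dimension $d$ is an $m(d+1)$-stable coordinate (Corollary \ref{residual}). We do not claim that $m(d)$ is optimal. For PIDs the best constant lies between $1$ and $6$, and any bound in Theorem A must tend to infinity with $d$ (Examples \ref{ex1} and \ref{ex2}).

As in \cite{BBE} and \cite{EO}, we argue by induction on $d$, comparing $R[1/\pi]$ with $R/\pi R$. When $A$ is trivial over both rings, we approximate its trivialisation modulo $\pi$ by a polynomial map. We then alter this map, using only $d+5$ further coordinates, until it becomes a rectifiable embedding over $R[1/\pi]$. An affine modification along this embedding turns out to be both $A^{[d+5]}$ and a vector bundle over affine space.

Several known ideas enter. The use of such modifications is due to Asanuma (\cite{As87}, \cite{As99}). Exchanging the coordinates of an embedding one at a time is the method of Kaliman, Nori and Srinivas (\cite{Ka}, \cite{Sr}). It needs codimension larger than $n$, whereas birationally a bounded codimension is enough (Mella and Polastri, \cite{MP}). To pass from open sets to the whole space we adapt Quillen's patching argument (\cite{Qu}) and Suslin's use of monic polynomials and resultants (\cite[Chapter III]{Lam}).

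Section 2 collects the results that we quote. Section 3 constructs the rectifiable embeddings. Section 4 contains the proofs of Theorems A and B, their consequences for coordinates, and three examples.

\section{Preliminaries}

We write $X=(X_1,\dots,X_n)$. A polynomial in $X$ is \emph{monic} if its leading coefficient is $1$, where monomials are ordered first by degree and then lexicographically. Its \emph{top form} is its homogeneous part of highest degree. The unit ideal has infinite height.

An automorphism of $\A^s_S$ acts on $s$-tuples of elements of $S[X]$. Two tuples in the same orbit are \emph{equivalent}. A tuple is \emph{rectifiable} if it is equivalent to $(X,0,\dots,0)$. In that case the homomorphism $S^{[s]}\to S[X]$ defined by the tuple sends a suitable coordinate system to $(X,0,\dots,0)$.

We begin with the local-global theorem of Bass, Connell and Wright (\cite{BCW}).

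\begin{thm}\label{bcw}
A finitely presented $R$-algebra which becomes a polynomial algebra in $n$ variables at each maximal ideal of $R$ is the symmetric algebra of a projective $R$-module of rank $n$.
\end{thm}

The next result is due to Bass for $s=0$ and to Suslin in general (\cite{Su}; see also \cite[Chapter III]{Lam}).

\begin{thm}\label{suslin}
Let $R$ be Noetherian of dimension at most $d$ and let $s\geqslant0$. Every stably free $R^{[s]}$-module of rank greater than $d$ is free.
\end{thm}

We use Zariski's Main Theorem in the following form (\cite[Tag 00QB]{St}).

\begin{thm}\label{zmt}
If $B$ is a quasi-finite $A$-algebra of finite type, there is a finite $A$-subalgebra $B'\subseteq B$ such that $\Spec B\to\Spec B'$ is an open immersion.
\end{thm}

We also need Suslin's monic polynomial lemma for our monomial order.

\begin{lem}\label{monic}
Let $R$ be Noetherian of dimension at most $d$. Every ideal $I\subseteq R[X]$ of height greater than $d$ contains a monic polynomial.
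\end{lem}
\begin{proof}
Let $I^h\subseteq R[X_0,X]$ be the homogenisation of $I$. Its minimal primes have height at least $\hgt I$ and do not contain $X_0$. Setting $X_0=0$, we see that the ideal $I'$ generated by the top forms of $I$ has height at least $\hgt I$.

For an ideal in a polynomial ring in one variable over a Noetherian ring, passing to the ideal of leading coefficients does not lower the height (\cite[Chapter III, \S3]{Lam}). Doing this $n$ times, we find an element of $I'$ with lexicographic leading coefficient $1$. Its homogeneous component containing that leading term is the top form of an element of $I$.
\end{proof}

Let $k$ be an infinite field. A property holds for \emph{general} parameters in $k$ if it holds wherever some fixed non-zero polynomial over $k$ does not vanish.

\begin{lem}\label{general}
Let $Y$ be a scheme of finite type over an algebraically closed field containing $k$. Let $E_1,\dots,E_s$ be finite tuples of regular functions on $Y$, none of which has a common zero. Take a general $k$-linear combination of the entries of each $E_i$. Then the common zero set of these $s$ functions has dimension at most $\dim Y-s$.
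\end{lem}
\begin{proof}
The incidence scheme is a vector bundle over $Y$, of codimension $s$ in the product of $Y$ with the parameter space. So the bound holds outside a hypersurface of the parameter space. Expanding an equation of this hypersurface in a $k$-basis of the ground field gives the required polynomial over $k$.
\end{proof}

\section{Some properties of conductors}

In this section $S$ is a Noetherian ring and $\ell:=X_1+\dots+X_n$. The \emph{conductor} of a tuple $h$ in $S[X]$ is
$$
\cc(h):=\{c\in S[X]\mid c\,S[X]\subseteq S[h]\}.
$$
It is an ideal of both $S[X]$ and $S[h]$. With new variables $V=(V_1,\dots,V_n)$ and $U$, put
$$
\partial h:=\frac{h(X+UV)-h(X)}{U}.
$$
The zero set of $\partial h$ in $\{V\neq0\}$ is stable under the free action $(V,U)\mapsto(cV,c^{-1}U)$ of $\mathbb G_m$. Hence each of its non-empty fibres over $\A^n_S$ has positive dimension.

A \emph{point} is a homomorphism $S\to L$ to an algebraically closed field, together with some $\xi\in L^n$. We say that $h$ \emph{separates} $\xi$ if $\partial h(\xi,v,u)=0$ has no solution over $L$ with $v\neq0$. This means that no other point has the same image as $\xi$ and that the differential of $h$ at $\xi$ is injective. Equivalently, $L[X]/(h-h(\xi))=L$.

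\begin{lem}\label{criterion}
Suppose that $S[X]$ is finite over $S[h]$. Then $h$ separates $\xi$ if and only if some element of $\cc(h)$ does not vanish at $\xi$.
\end{lem}
\begin{proof}
The conductor is the annihilator of the finite $S[h]$-module $S[X]/S[h]$. By Nakayama's Lemma, it does not vanish at $\xi$ exactly when $(S[X]/S[h])\otimes_{S[h]}L=0$. This tensor product is the cokernel of $L\to L[X]/(h-h(\xi))$.
\end{proof}

Adding linear forms makes the conductor large.

\begin{lem}\label{height}
Let $\Lambda\subseteq S$ be an infinite set whose distinct elements differ by units. Given $q_1,\dots,q_s\in S[X]$, there are linear forms $\lambda_j=\sum_i\epsilon_j^{\,i}X_i$, with $\epsilon_j\in\Lambda$, having the following property. If $h=(\ell,q_1+\lambda_1,\dots,q_s+\lambda_s)$ and $S[X]$ is finite over $S[h]$, then $\hgt\cc(h)\geqslant s+1-n$.
\end{lem}
\begin{proof}
Let $Y=\Spec S[X,V,U]\setminus\{V=0\}$, and let $Y_0$ be the zero set of $\partial\ell=\ell(V)$. Suppose $Y_{j-1}$ has been defined. At each of its finitely many generic points, $\partial q_j+\sum_i\epsilon^iV_i$ is a non-zero polynomial in $\epsilon$. As $\Lambda$ injects into each residue field, we can choose $\epsilon_j$ which is a root of none of these polynomials. Let $Y_j\subseteq Y_{j-1}$ be the zero set of $\partial(q_j+\lambda_j)$. Then every point of $Y_s$ has codimension at least $s+1$ in $Y$.

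Let $\q\supseteq\cc(h)$ be a prime of $S[X]$. By Lemma \ref{criterion}, the fibre of $Y_s$ over $\q$ is non-empty, so it has positive dimension. The fibre of $Y$ has dimension $n+1$. Thus $Y_s$ has a point of codimension at most $\hgt\q+n$ in $Y$, and the bound follows.
\end{proof}

For a tuple $h$ with $h(0)=0$, set $\tilde h(T,X):=h(TX)/T$. The next lemma shows that the conductor of $h$ also controls this rescaled tuple.

\begin{lem}\label{zoom}
Let $h(0)=0$. Let $C$ be an $S$-algebra generated by $\tau$ and $\xi=(\xi_1,\dots,\xi_n)$, and put $D=S[\tau,\tilde h(\tau,\xi)]$. Let $r$ belong to the ideal of $C$ generated by $\{b(\tau\xi)\mid b\in\cc(h)\}$, and let $c\in\cc(h)$. Then for all large $K$, the element $\rho=r\,c(0)^K$ lies in $D$, and $D[1/\rho]=C[1/\rho]$.
\end{lem}
\begin{proof}
Let $b\in\cc(h)$. Write $b=P(h)$ and $bX_i=P_i(h)$, so that $P(0)=b(0)$ and $P_i(0)=0$. In $S[T,X]$ we have
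$$
b(TX)=P(T\tilde h),\qquad b(TX)X_i=P_i(T\tilde h)/T\in S[T,\tilde h].
$$
Therefore $b(\tau\xi)\in b(0)+\tau D$ and $b(\tau\xi)\xi_i\in D$.

Let $\dd$ be the ideal of $D$ generated by all the $b(\tau\xi)$. Since $\dd\xi_i\subseteq D$, each element of $C$ is multiplied into $D$ by a power of $\dd$. In particular $\dd^jr\subseteq\dd$ for large $j$. Since $\cc(h)$ is an ideal of $S[X]$, we also have $\tau^jr\in\dd$ for large $j$. As $c(0)\in\dd+\tau D$, we get $\rho\in\dd$ for large $K$. Both assertions follow.
\end{proof}

Now fix $d\geqslant1$ and an integer $M\geqslant2$ which is invertible in $S$. Put $N=n+d+1$.

\medskip\noindent
{\bf Definition.} A tuple $f=(\ell,g)=(\ell,g_1,\dots,g_N)$ with $f(0)=0$ is \emph{admissible} if
$$
\deg(g_i-X_i^M)<M\quad(1\leqslant i\leqslant n),\qquad \deg g_i\leqslant1\quad(n<i<N).
$$
There is no further condition on $g_N$.

\medskip
Suppose that $S$ contains an infinite field $k$. Given matrices $\alpha\in k^{N\times N}$ and $\beta\in k^{N\times n}$, put $u=\alpha g$ and $w=\beta X$, and define
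\begin{equation}\label{windows}
h^{(j)}:=(\ell,u_1,\dots,u_{j-1},w_{j+1},\dots,w_N),\qquad1\leqslant j\leqslant N.
\end{equation}

\begin{lem}\label{chain}
Let $f$ be admissible. For general $(\alpha,\beta)$ and every $j$, the ring $S[X]$ is finite over $S[h^{(j)}]$, and $\cc(h^{(j)})$ contains a monic polynomial of degree at most $M^{2n}$.
\end{lem}
\begin{proof}
Put $a=\min(n,\max(j-2,0))$. The $a$ combinations
$$
u_i-(\alpha_{iN}/\alpha_{1N})u_1,\qquad 2\leqslant i\leqslant a+1,
$$
do not involve $g_N$. Complete them to an $n$-tuple $p$ with $n-a$ of the forms $w_{j+1},\dots,w_N$. There are enough of these because $N\geqslant n+2$. Then $S[\ell,p]\subseteq S[h^{(j)}]$. The tuple $\bar p$ of top forms of $p$ lies in $k[X]$. It consists of $a$ general combinations of $X_1^M,\dots,X_n^M$ and $n-a$ general linear forms.

By Lemma \ref{general}, the only zero of $\bar p$ is the origin. So $k[X]$ is free over $k[\bar p]$, with a homogeneous basis $b_1,\dots,b_s$, where $s=M^a$.

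The tuple $(\ell,X_1^M,\dots,X_n^M)$ separates a general $\xi\in\overline k^{\,n}$. Indeed, it is enough that all $\xi_i\neq0$ and that $\sum\zeta_i\xi_i\neq\sum\xi_i$ for every non-trivial tuple $\zeta$ of $M$-th roots of unity. Fix such a $\xi$. On the variety $\{V\neq0,\ \ell(V)=0\}$ in the variables $(V,U)$, which has dimension at most $n$, the functions $\partial(X_i^M)(\xi,V,U)$ have no common zero. Neither do the $V_i$. By Lemma \ref{general}, the zero set of $\partial\bar p(\xi,V,U)$ on this variety has dimension at most $0$, so it is empty. Thus $(\ell,\bar p)$ separates $\xi$, and Lemma \ref{criterion} gives $k(\ell,\bar p)=k(X)$. Hence, if we write
$$
\ell^i=\sum_t c_{it}(\bar p)\,b_t\qquad(0\leqslant i<s),
$$
the determinant $\Delta=\det(c_{it}(\bar p))$ is a non-zero form of degree at most $s^2\leqslant M^{2n}$.

Give each entry of $p$ its degree as weight. Induction on the degree shows that the $b_t$ generate $S[X]$ over $S[p]$. It also gives $\ell^i=\sum_tC_{it}(p)b_t$, where $C_{it}-c_{it}$ has weighted degree less than $i-\deg b_t$. By Cramer's rule, $\det(C_{it}(p))\in\cc(\ell,p)\subseteq\cc(h^{(j)})$. Its top form is $\Delta$, so it is monic up to a factor in $k^*$.
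\end{proof}

Fix an integer $D_0\geqslant M^{2n}$. Define $a_i\geqslant1$ by $a_i+1=(D_0+1)^n+(D_0+1)^{n-i}$, and put
\begin{equation}\label{mu}
a(T)=(T^{a_1},\dots,T^{a_n}),\qquad\mu=T\,(X+a(T)).
\end{equation}
The weights $a_i+1$ induce our monomial order on the monomials of degree at most $D_0$. Consequently,
\begin{equation}\label{monicT}
\text{if $b$ is monic and $\deg b\leqslant D_0$, then $b(\mu)$ is monic as a polynomial in $T$.}
\end{equation}
For a tuple $h$ with $h(0)=0$, write
$$
h^\mu(X,T):=h(\mu)/T=\tilde h(T,X+a(T)),
$$
and let $\cc^\mu(h)$ be the ideal of $S[X,T]$ generated by $\{b(\mu)\mid b\in\cc(h)\}$.

The following proposition is the core of the paper. Note that $f$ itself need not define an embedding.

\begin{prop}\label{rect}
Suppose that $S$ contains an infinite field $k$ and $\dim S\leqslant d$. Let $f$ be admissible, and assume that $\delta(0)\in S^*$ for some $\delta\in\cc(f)$. Let $r\in\cc^\mu(f)\cap S[X]$. Then there is $\nu\geqslant1$ such that, for every $\sigma\in r^\nu S[X]$, the tuple
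$$
\Sigma(\sigma):=\bigl(f^\mu(X,\sigma),\,\sigma,\,0,\,0\bigr)
$$
of length $n+d+5$ is rectifiable.
\end{prop}
\begin{proof}
{\it Step} 1: {\it If $\sigma\in rS[X]$, the entries of $\Sigma(\sigma)$ generate $S[X]$.}

Put $\xi=X+a(\sigma)$, so that $\sigma$ and $\xi$ generate $S[X]$. The ideal generated by $\{b(\sigma\xi)\mid b\in\cc(f)\}$ contains $r$, hence $\sigma$, hence $\delta(0)$. So it is the unit ideal. Apply Lemma \ref{zoom} to its element $1$, with $\tau=\sigma$ and $c=\delta$.

\smallskip\noindent
{\it Step} 2: {\it Let $\q$ be a prime of $S[X]$ with $r\notin\q$. There are $\rho\in S[X]\setminus\q$ and an automorphism $\Phi_{T,Z}$ of $\A^{N+1}$ over $S[T,Z^{\pm1}]$ such that}
\begin{equation}\label{word}
\Phi_{T,\rho}(X,0,\dots,0)=f^\mu(X,T)\quad\text{in }S[X,T][1/\rho].
\end{equation}

Let $L$ be an algebraic closure of $k(\q)$ and let $x\in L^n$ be the image of $X$. As $r(x)\neq0$, Lemma \ref{criterion} shows that $f$ separates $\mu(x,t)$ for all $t\in L$. Consider the $L$-variety
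$$
Y=\{(T,V,U)\mid V\neq0,\ \ell(V)=0\},
$$
of dimension at most $n+1$. On $Y$, the functions $\partial g_i(\mu(x,T),V,U)$ have no common zero, and neither do the $V_i$. Apart from $\ell$, each tuple in \eqref{windows} has $N-1\geqslant n+1$ entries. By Lemma \ref{general}, for general $(\alpha,\beta)$ the zero set of $\partial h^{(j)}(\mu(x,T),V,U)$ on $Y$ has dimension at most $0$, so it is empty. That is, every $h^{(j)}$ separates all the points $\mu(x,t)$. Fix such a pair $(\alpha,\beta)$ for which, in addition, $\alpha$ is invertible, $\beta$ has rank $n$, and Lemma \ref{chain} holds.

By \eqref{monicT}, the ring $S[X,T]/\cc^\mu(h^{(j)})$ is finite over $S[X]$. By Lemma \ref{criterion}, its fibre over $\q$ is empty. So there is $r_j\in\cc^\mu(h^{(j)})\cap S[X]$ with $r_j\notin\q$. Since $\mu(x,0)=0$, there is also $c_j\in\cc(h^{(j)})$ with $c_j(0)\notin\q$. Apply Lemma \ref{zoom} to each $h^{(j)}$, with $\tau=T$, $\xi=X+a(T)$, and the elements $\prod r_j$ and $\prod c_j$. We obtain one element $\rho\in S[X]\setminus\q$ such that
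\begin{equation}\label{gen}
S[T,(h^{(j)})^\mu][1/\rho]=S[X,T][1/\rho]\qquad\text{for all }j.
\end{equation}

For $0\leqslant j\leqslant N$, let $H_j=(\ell,u_1,\dots,u_j,w_{j+1},\dots,w_N)^\mu$. The tuples $H_{j-1}$ and $H_j$ differ in one entry, and their remaining entries are $(h^{(j)})^\mu$. By \eqref{gen}, the difference is a polynomial in $T$, $1/\rho$ and these remaining entries. So an elementary automorphism over $S[T,Z^{\pm1}]$, evaluated at $Z=\rho$, takes $H_{j-1}$ to $H_j$. An affine automorphism over $k[T]$ takes $(X,0,\dots,0)$ to $H_0$, and a linear one takes $H_N$ to $f^\mu$. The composite satisfies \eqref{word}.

\smallskip\noindent
{\it Step} 3: {\it For $\rho$ as in Step $2$, there is $K$ such that $\Sigma(\sigma)$ and $\Sigma(\sigma+\rho^K\eta)$ are equivalent for all $\sigma,\eta\in rS[X]$.}

Let $E$ be a new variable. The automorphism $\Phi_{T+E,Z}\circ\Phi_{T,Z}^{-1}$ and its inverse are the identity modulo $E$. Hence, for large $K$,
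$$
\Psi_{T,Z,E}:=\Phi_{T+Z^KE,Z}\circ\Phi_{T,Z}^{-1}
$$
is an automorphism over $S[T,Z,E]$. By \eqref{word}, the identity
\begin{equation}\label{move}
\Psi_{T,\rho,E}\bigl(f^\mu(X,T)\bigr)=f^\mu(X,T+\rho^KE)
\end{equation}
holds after inverting $\rho$. The difference of its two sides is thus killed by a power of $\rho$, and it vanishes at $E=0$. Increasing $K$ replaces $E$ by a power of $\rho$ times $E$. So we may assume that \eqref{move} holds in $S[X,T,E]$.

By Step 1, elementary automorphisms take $\Sigma(\sigma)$ to $(f^\mu(X,\sigma),\sigma,\rho,\eta)$. Apply the $S$-automorphism
$$
(y,T,Z,E)\longmapsto\bigl(\Psi_{T,Z,E}(y),\,T+Z^KE,\,Z,\,E\bigr)
$$
of $\A^{N+4}$. By \eqref{move}, the result is $(f^\mu(X,\sigma'),\sigma',\rho,\eta)$, where $\sigma'=\sigma+\rho^K\eta$. By Step 1 again, this is equivalent to $\Sigma(\sigma')$.

\smallskip\noindent
{\it Step} 4: {\it Conclusion.}

Every prime containing all the elements $\rho^K$ of Step 3 contains $r$. So the ideal that they generate contains $r^{\nu-1}$ for some $\nu\geqslant1$. Any $\sigma\in r^\nu S[X]$ is then a finite sum $\sum\rho_i^{K_i}\eta_i$ with $\eta_i\in rS[X]$. By Step 3, $\Sigma(\sigma)$ is equivalent to $\Sigma(0)$.

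The entries of $\Sigma(0)$ are linear forms, and they generate $S[X]$ by Step 1. So their matrix is a split injection $S^n\to S^{n+d+5}$. Its cokernel is free by Theorem \ref{suslin}. Hence $\Sigma(0)$ is rectifiable.
\end{proof}

\section{Main Theorems}

We first treat the inductive step. Up to and including Theorem \ref{step}, $R$ is a Noetherian local ring, $\pi$ is a non-zero-divisor in its maximal ideal, $S=R[1/\pi]$ and $B=R[X]$. Further, $A$ is an $\A^n$-fibration over $R$ such that
\begin{equation}\label{setting}
A[1/\pi]=S[y_1,\dots,y_n]=S^{[n]},\qquad A/\pi A=(R/\pi R)^{[n]}.
\end{equation}
The algebra $A$ is smooth over $R$ and is contained in $A[1/\pi]$. We may assume that $y_i\in A$. Since $\pi$ is a non-zero-divisor in $A$ and in $B$, a homomorphism between them which is bijective modulo $\pi$ is bijective modulo every power of $\pi$.

\begin{lem}\label{approx}
There are $F^0\in B^n$ and $t\geqslant1$ with the following property. For every $F\in B^n$ with $F\equiv F^0\pmod{\pi^t}$, the substitution $y\mapsto F$ maps $A$ into $B$ and induces an isomorphism $A/\pi A\cong B/\pi B$.
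\end{lem}
\begin{proof}
Lifting coordinates of $A/\pi A$ gives a map $\psi:B\to A$ which is bijective modulo all powers of $\pi$. Its extension $S[X]\to A[1/\pi]$ therefore satisfies $\psi^{-1}(A)=B$.

Write a finite set of generators of $A$ as $P_j(y)$, with $P_j\in S^{[n]}$. Choose $t$ such that all $\pi^{t-1}P_j$ have coefficients in $R$, and choose $F^0$ with $\psi(F^0)\equiv y\pmod{\pi^tA}$. For $F$ as in the statement, $\psi(P_j(F))\in P_j(y)+\pi A$. So $P_j(F)\in B$, and the substitution is inverse to $\psi$ modulo $\pi$.
\end{proof}

The next lemma produces an element of a conductor which is congruent to $1$ modulo $\pi$, at the cost of one coordinate.

\begin{lem}\label{separate}
Let $F$ be as in Lemma \ref{approx}, and suppose that $S[X]$ is finite over $S[F]$. Then there are $e\in B$ and $\delta\in1+\pi B$ such that $\delta\in\cc(F,e)$.
\end{lem}
\begin{proof}
Regard $B$ as an $A$-algebra through $y\mapsto F$. It is quasi-finite, so we may take $B'\subseteq B$ as in Theorem \ref{zmt}. The inclusion $B'[1/\pi]\subseteq S[X]$ is finite and induces an open immersion, so it is an equality.

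The map $B'/\pi B'\to B/\pi B$ is surjective and induces an open immersion. Hence it is the projection onto a direct factor. Let $e\in B'$ lift the idempotent of this factor. Then $e\in1+\pi B$. Since $A$ maps onto $B/\pi B$, we also have $eB'\subseteq eA+\pi B'$.

Let $D$ be the $A$-subalgebra of $B'$ generated by $e$. The finite $D$-module $Q=B'/D$ satisfies $eQ\subseteq\pi Q$. By the determinant trick, $Q$ is killed by some $\delta\in e^s+\pi D$, with $s\geqslant1$. Then $\delta\in1+\pi B$ and $\delta S[X]\subseteq D[1/\pi]=S[F,e]$.
\end{proof}

We now explain how a rectifiable embedding yields a trivialisation.

\begin{lem}\label{tube}
Let $W=(W_1,\dots,W_c)$ and let $\iota:A[W]\to B$ be an $R$-algebra homomorphism. Assume that $\iota$ induces an isomorphism $A/\pi A\cong B/\pi B$ and that the tuple $(\iota(y),\iota(W))$ is rectifiable over $S$. Then $A^{[c]}\cong\Sym_B(P)$ as $R$-algebras, for a projective $B$-module $P$ of rank $c$.
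\end{lem}
\begin{proof}
We have $S[y,W]=S[x_1,\dots,x_n,z_1,\dots,z_c]$ with $\iota(x)=X$ and $\iota(z)=0$. For any $s\geqslant1$, choose $b\in A^c$ with $\iota(b)\equiv\iota(W)\pmod{\pi^s}$, and put
$$
A_s:=A[(W-b)/\pi^s]=A^{[c]}.
$$
Then $A[W]\subseteq A_s\subseteq S[y,W]$ and $\iota(A_s)\subseteq B$.

Take $s$ so large that $\pi^sx_i=q_i(W)\in A[W]$ for all $i$. Then $\pi^sx_i\in q_i(b)+\pi^sA_s$. Applying $\iota$ gives $\iota(q_i(b))\in\pi^sB$, whence $q_i(b)\in\pi^sA$ and $x_i\in A_s$. Replacing $A[W]$ by $A_s$, we may thus assume that $x_i\in A[W]$. We identify $B$ with $R[x]$, so that $\iota$ is a retraction.

Let $J=\ker\iota$. As $A[W]$ and $B$ are smooth over $R$, the $B$-module $P=J/J^2$ is projective of rank $c$. Taking linear parts in $z$ identifies $P$ with a submodule of $P[1/\pi]=\bigoplus_iS[x]z_i$. Choose generators $v_1,\dots,v_l\in J$ of $A[W]$ as a $B$-algebra. They generate the ideal $J$, and their linear parts $p_1,\dots,p_l$ generate $P$.

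For every $s$, the ideals $(\pi^s,J)$ and $(\pi^s,W-b)$ both equal the kernel of $A[W]\to B/\pi^sB$. Therefore
$$
A_s=A[W][J/\pi^s]=B[v_1/\pi^s,\dots,v_l/\pi^s].
$$
Each $v_i-p_i$ lies in $J^2[1/\pi]$. So it is an $S[x]$-linear combination of monomials of degree at least two in $v$, and also one of such monomials in $p$. Take $s$ so large that $\pi^s$ clears the denominators in all these expressions. Then $(v_i-p_i)/\pi^s$ lies in both $B[v/\pi^s]$ and $B[p/\pi^s]$, and so $A_s=B[p/\pi^s]$. This ring is isomorphic to $\Sym_B(P)$, because $\Sym_B(P)$ has no $\pi$-torsion.
\end{proof}

\begin{thm}\label{step}
In the setting \eqref{setting}, suppose that $\dim R\leqslant d$, where $d\geqslant1$, and that $S$ is a finite product of rings each containing an infinite field. Then $A^{[d+5]}\cong\Sym_B(P)$ for a projective $B$-module $P$ of rank $d+5$.
\end{thm}
\begin{proof}
Take $F^0$ and $t$ from Lemma \ref{approx}. Choose an integer $M\geqslant2$ which is invertible in $R$ and exceeds the degrees of the $F^0_i$. Put
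$$
q_i=X_i^M+\pi^{-t}\bigl(F_i^0-F_i^0(0)\bigr)\quad(i\leqslant n),\qquad q_i=0\quad(n<i\leqslant n+d).
$$
Distinct powers of $\pi$ differ by units of $S$. Apply Lemma \ref{height} with $\Lambda=\{\pi^j\mid j\geqslant0\}$, and set $g_i=q_i+\lambda_i$. The ring $S[X]$ is finite over $S[g_1,\dots,g_n]$, so
$$
\hgt\cc(\ell,g_1,\dots,g_{n+d})\geqslant d+1.
$$

For $i\leqslant n$, put $F_i=\pi^tg_i+F_i^0(0)$. Then $F\in B^n$ and $F\equiv F^0\pmod{\pi^t}$. Take $e$ and $\delta$ from Lemma \ref{separate}, and set $g_N=e-e(0)$, where $N=n+d+1$. The tuple $f=(\ell,g)$ is admissible, $\hgt\cc(f)\geqslant d+1$, and $\delta\in\cc(f)$. As $R$ is local, $\delta(0)$ is a unit.

The ideal $I=\cc(f)\cap B$ contains $\delta\in1+\pi B$. So no prime containing $I$ contains $\pi$, and therefore $\hgt I\geqslant d+1$. By Lemma \ref{monic}, $I$ contains a monic polynomial $b$. Define $\mu$ by \eqref{mu} with $D_0=\max(M^{2n},\deg b)$. By \eqref{monicT}, the $B$-module $B[T]/(b(\mu))$ is free of finite rank. Let $r$ be the determinant of multiplication by $\delta(\mu)$ on this module. Then
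$$
r\in1+\pi B,\qquad r\in\bigl(b(\mu),\delta(\mu)\bigr)B[T]\subseteq\cc^\mu(f).
$$

Apply Proposition \ref{rect} to each factor of $S$, and let $\nu$ be the largest exponent obtained. Put
$$
\sigma=1-(1-r^\nu)^t.
$$
Then $\sigma\in r^\nu B$, so $\Sigma(\sigma)$ is rectifiable over $S$. Also $\sigma\equiv1\pmod{\pi^tB}$. For $i\leqslant n$ we have $\pi^tg_i^\mu\in B[T]$, and hence
$$
F_i':=\pi^tg_i^\mu(X,\sigma)+F_i^0(0)\equiv F_i(X_1+1,\dots,X_n+1)\pmod{\pi^tB}.
$$
By Lemma \ref{approx}, composed with a translation, the substitution $y\mapsto F'$ maps $A$ into $B$ and is bijective modulo $\pi$.

Extend it to $\iota:A[W_1,\dots,W_{d+5}]\to B$ by sending the $W_j$ to the other $d+5$ entries of $\Sigma(\sigma)$, multiplied by a power of $\pi$ which clears their denominators. The tuple $(\iota(y),\iota(W))$ differs from $\Sigma(\sigma)$ by an affine automorphism over $S$, so it is rectifiable. Lemma \ref{tube} finishes the proof.
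\end{proof}

We can now prove Theorem A.

\begin{thm}\label{main}
Let $A$ be an $\A^n$-fibration over a Noetherian ring $R$ with $\dim R\leqslant d$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Omega_{A/R}$ is stably free.
\item[\rm(ii)] $A^{[m]}=R^{[n+m]}$ for some $m\geqslant0$.
\item[\rm(iii)] $A^{[m(d)]}=R^{[n+m(d)]}$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (iii)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(i), take differentials and set the new variables equal to zero.

(i)$\Rightarrow$(iii): We first assume that $R$ is local and use induction on $d$. By flatness, coordinates lift modulo a nilpotent ideal, so we may take $R$ reduced. If $\dim R=0$, then $R$ is a field and there is nothing to prove.

Let $\dim R\geqslant1$, and let $p\geqslant0$ be the residue characteristic. The total ring of fractions of $R$ is a finite product of fields, over which $A$ is a polynomial algebra. So there is a non-zero-divisor $\pi$ in the maximal ideal such that $A[1/\pi]=S^{[n]}$, where $S=R[1/\pi]$ is a finite product of domains, and $p$ is zero or invertible in each factor. A factor of characteristic zero contains $\mathbb Q$. In a factor of characteristic $p>0$, every non-zero polynomial over $\mathbb F_p$ takes a unit value at $\pi$, so the factor contains the infinite field $\mathbb F_p(\pi)$.

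As $\dim R/\pi R\leqslant d-1$, the algebra $A'=A^{[m(d-1)]}$ is polynomial modulo $\pi$ by induction. Apply Theorem \ref{step} to $A'$. Since $m(d)=m(d-1)+d+5$, we get
$$
A^{[m(d)]}\cong\Sym_B(P),\qquad B=R^{[n+m(d-1)]},\qquad\operatorname{rank}P=d+5.
$$
The restriction of the module of differentials of $\Sym_B(P)$ to the zero section is $\Omega_{B/R}\oplus P$. By (i), $P$ is therefore stably free. By Theorem \ref{suslin} it is free, which proves (iii) for local rings.

For general $R$, the local case and Theorem \ref{bcw} give $A^{[m(d)]}\cong\Sym_R(Q)$. Restricting differentials to the zero section shows that $Q$ is stably free. Its rank $n+m(d)$ exceeds $d$, so it is free by Theorem \ref{suslin}.
\end{proof}

Theorem B follows.

\begin{thm}\label{regular}
Let $A$ be an $\A^n$-fibration over a regular ring $R$ with $\dim R\leqslant d$. Then $A^{[m(d)]}\cong\Sym_R(Q)$ for a finitely generated projective $R$-module $Q$. If $R$ is a PID, then $A^{[6]}=R^{[n+6]}$.
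\end{thm}
\begin{proof}
By Theorem I, condition (ii) of Theorem \ref{main} holds over each localisation of $R$ at a maximal ideal. So (iii) holds there, and Theorem \ref{bcw} applies. For a PID, $Q$ is free and $m(1)=6$.
\end{proof}

We record the consequences for coordinates.

\begin{cor}\label{residual}
Let $n\geqslant2$.
\begin{enumerate}
\item[\rm(i)] Let $k$ be a field and let $F\in k[X]$ be such that $k[X]$ is an $\A^{n-1}$-fibration over $k[F]$. Then $F$ is a $6$-stable coordinate.
\item[\rm(ii)] Let $R$ be a Noetherian ring of dimension $d$. Every residual coordinate $F\in R[X]$ is an $m(d+1)$-stable coordinate.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is Theorem \ref{regular} over $k[F]$.

For (ii), the fibrewise criterion of flatness shows that $R[X]$ is faithfully flat over $R[T]$, where $T\mapsto F$. It is then an $\A^{n-1}$-fibration over this ring, which has dimension $d+1$. The partial derivatives of $F$ generate the unit ideal, since they do so over every $k(\p)$. Hence $\Omega_{R[X]/R[T]}$ is stably free, and Theorem \ref{main} applies.
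\end{proof}

We close with three examples. The first shows that some variables are needed already over a PID.

\begin{ex}\label{ex1}
The fibrations of \cite[Theorem 5.1]{As87} and of \cite{OA1} are not polynomial algebras over their one-dimensional bases. The polynomial of \cite{OA2} is a stable coordinate which is not a coordinate. So the number $6$ cannot be replaced by $0$ in Theorem \ref{regular} or in Corollary \ref{residual}(i). We do not know whether it can be replaced by $1$.
\end{ex}

The bound in Theorem A has to depend on $d$.

\begin{ex}\label{ex2}
Let $d=2^{4s}-1$ with $s\geqslant1$, and let $R=\mathbb R[X_0,\dots,X_d]/(\sum X_i^2-1)$. The tangent module $\mathcal T$ of this sphere is stably free. It is not free, because $S^d$ is not parallelisable. The Hurwitz--Radon construction gives $8s$ orthonormal linear vector fields on $S^d$ (see \cite{Hu} for these facts). Hence $\mathcal T\cong Q\oplus R^{8s}$ for some stably free $Q$. The fibration $A=\Sym_R(Q)$ satisfies the conditions of Theorem A, but $A^{[8s]}\cong\Sym_R(\mathcal T)$ is not a polynomial algebra.
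\end{ex}

Finally, regularity cannot be omitted from Theorem B.

\begin{ex}
Let $R$ be the local ring of $k[t^2,t^3]$ at the cusp. Since $R$ is not seminormal, $R[X_1]$ has a non-trivial invertible module $P$. Then $A=\Sym_{R[X_1]}(P)$ is an $\A^2$-fibration over $R$. The determinant of $\Omega_{A/R}$ restricts to $P$ on the zero section, so $\Omega_{A/R}$ is not stably free. As $R$ is local, no $A^{[m]}$ is the symmetric algebra of a projective $R$-module.
\end{ex}

\begin{thebibliography}{99}
\bibitem{As87} T. Asanuma, \emph{Polynomial fibre rings of algebras over Noetherian rings}, Invent. Math. 87 (1987), 101--127.
\bibitem{As99} T. Asanuma, \emph{Non-linearizable algebraic $k^*$-actions on affine spaces}, Invent. Math. 138 (1999), 281--306.
\bibitem{ADWW} A. Asok, A. Dubouloz, M. Wendt and T. Wittich, \emph{On biregular cancellation: reconsidering the theorem economy}, arXiv:2612.13509.
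\bibitem{BCW} H. Bass, E. H. Connell and D. L. Wright, \emph{Locally polynomial algebras are symmetric algebras}, Invent. Math. 38 (1977), 279--299.
\bibitem{BBE} J. Berson, J. W. Bikker and A. van den Essen, \emph{Adapting coordinates}, J. Pure Appl. Algebra 184 (2003), 165--174.
\bibitem{DL} A. K. Dutta and A. Lahiri, \emph{On residual and stable coordinates}, arXiv:1908.03549.
\bibitem{EO} M. El Kahoui and M. Ouali, \emph{A note on residual coordinates of polynomial rings}, J. Commut. Algebra 10 (2018), 317--326.
\bibitem{Gu} N. Gupta, \emph{On the cancellation problem for the affine space $\A^3$ in characteristic $p$}, Invent. Math. 195 (2014), 279--288.
\bibitem{Hu} D. Husemoller, \emph{Fibre Bundles}, 3rd ed., Springer, 1994.
\bibitem{Ka} S. Kaliman, \emph{Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. 113 (1991), 325--334.
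\bibitem{Lam} T. Y. Lam, \emph{Serre's Problem on Projective Modules}, Springer, 2006.
\bibitem{MP} M. Mella and E. Polastri, \emph{Equivalent birational embeddings}, Bull. Lond. Math. Soc. 41 (2009), 89--93.
\bibitem{OA1} OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint, 2026, github.com/openai/math.
\bibitem{OA2} OpenAI, \emph{A stable coordinate that is not a coordinate in four variables}, preprint, 2026, github.com/openai/math.
\bibitem{Qu} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.
\bibitem{Sa} A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.
\bibitem{Sr} V. Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann. 289 (1991), 125--132.
\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, stacks.math.columbia.edu.
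\bibitem{Su} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977), 221--238.
\bibitem{VD} B. Weisfeiler and I. Dolgachev, \emph{Unipotent group schemes over integral rings}, Math. USSR Izv. 8 (1974), 761--800.
\end{thebibliography}

\end{document}
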